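\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notat}[theorem]{Notation}
\newtheorem{setting}[theorem]{Setting}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Idl}{Idl}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sn}[1]{\langle #1\rangle}

\title{Atoms in the lattices of special and supernilpotent radicals}
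\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16N80 (primary), and 16N60, 16N40, 54F15 (secondary)}
\keywords{Special radical, supernilpotent radical, atom, $*$-ring, prime spectrum, Cook continuum}

\begin{document}

\begin{abstract}
Andrunakievich and Ryabukhin asked for a description of the atoms in the lattices of special and of supernilpotent radicals of associative rings. The atoms found so far are generated by \emph{$*$-rings}, that is, by prime rings without nonzero prime ideals. We prove that there are others. Over every field we construct infinitely many algebras of countable dimension that generate, in both lattices, distinct atoms containing no $*$-ring. We then show that the problem has different answers in the two lattices: the supernilpotent atoms inject naturally into the special ones, but there is a special atom which contains no supernilpotent atom. Both results come from a criterion for atoms in terms of prime spectra, applied to algebras of triangular matrices attached to partially ordered sets.
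\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A radical in the sense of Kurosh and Amitsur is a torsion theory for rings: it presents every ring as an extension of a semisimple ring by a radical one. The classical examples, due to Baer, Levitzki, K\"othe, Jacobson and Brown--McCoy, have two further properties in common.
\begin{itemize}
\item They are \emph{supernilpotent}: ideals of radical rings are radical, and so are all nilpotent rings.
\item They are \emph{special}: in addition, every semisimple ring is a subdirect product of semisimple prime rings.
\end{itemize}
Supernilpotent radicals form a complete lattice $\KK$, and special radicals form a complete lattice $\Sp$. The least element of both is Baer's prime radical $\beta$. The problem of describing the \emph{atoms} of these lattices, that is, the radicals lying immediately above $\beta$, was raised by Andrunakievich and Ryabukhin \cite{AR}. We refer to \cite{Gar88,Gar18} for surveys of the subject.

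The first examples of atoms are generated by simple idempotent rings. More generally, a \emph{$*$-ring} is a prime ring all of whose proper homomorphic images lie in $\beta$. Every $*$-ring generates an atom of $\Sp$ \cite{Kor} and an atom of $\KK$ \cite{FJ87}. Subsequent work \cite{PR,FJ91,FJ98,FWW} studied these atoms and the rings that generate them, but to our knowledge it produced no other atom. Thus the basic question is the following one.
\begin{quote}
\emph{Is every atom of $\Sp$, or of $\KK$, generated by a $*$-ring?}
\end{quote}
We answer it in the negative for both lattices.

It is convenient to translate the question into a property of prime spectra, and we do this in \S\ref{sec:atoms}. Say that two semiprime rings \emph{meet} if they have isomorphic nonzero accessible subrings. On prime rings this is an equivalence relation, whose classes we call \emph{types}; the type of a prime ideal $P$ of $A$ is that of $A/P$. A \emph{section} of $A$ is a nonzero ideal of a semiprime image of $A$.
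\begin{quote}
\textbf{Theorem I:} Let $A$ be a ring which is not in $\beta$.
\begin{enumerate}
\item $A$ generates an atom of $\Sp$ if and only if every type occurring in $\Spec A$ occurs in every nonempty locally closed subset of $\Spec A$.
\item $A$ generates an atom of $\KK$ if and only if, for each section $C$ of $A$, every nonzero semiprime image of $A$ meets a semiprime image of $C$.
\item In either lattice, the radical generated by $A$ contains a $*$-ring if and only if $\Spec A$ has a locally closed point.
\end{enumerate}
\end{quote}
This criterion is a formal consequence of standard radical theory; a characterization of special atoms in terms of special classes was given earlier by France-Jackson \cite{FJ98}. Its role here is to tell us what has to be constructed. In a commutative ring, a prime which is maximal among those omitting a given element is locally closed. For general rings Zorn's lemma does not supply such primes, since the union of a chain of primes need not be semiprime (an observation going back to Bergman, see \cite{GRV}). We need a spectrum with no locally closed points at all, and we need the ring, not just its spectrum, to repeat itself near every point.

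In \S\ref{sec:rings} we attach to each partially ordered set $\PP$ an algebra $R(\PP)$ whose prime ideals correspond to the directed lower subsets of $\PP$ without a greatest element. The construction is arranged so that each convex subset $C\subseteq\PP$ gives a subquotient which is again of the form $R(C)$. Self-similarity of an order therefore passes to its algebra. In \S\ref{sec:exotic} we apply this to the powers of the rational line.
\begin{quote}
\textbf{Theorem II:} For every field $k$ there are locally nilpotent prime $k$-algebras $A_1,A_2,\dots$ of countable dimension such that:
\begin{enumerate}
\item every prime image of $A_n$ is isomorphic to $A_n$;
\item $A_n$ generates an atom of $\KK$ and an atom of $\Sp$, and neither of them contains a $*$-ring;
\item different values of $n$ give different atoms.
\end{enumerate}
As $k$ varies, one obtains a proper class of such atoms in each lattice.
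\end{quote}
This is stronger than a negative answer to Gardner's related question \cite{Gar88,FWW}, which amounts to asking whether every special radical other than $\beta$ contains a $*$-ring: here the radicals without $*$-rings are also minimal.

Both the $*$-rings and the algebras $A_n$ generate atoms in the two lattices at once. In general, the special radical generated by an atom of $\KK$ is an atom of $\Sp$, and this assignment is injective (Corollary~\ref{cor:inject}). In \S\ref{sec:cook} we show that it is not surjective.
\begin{quote}
\textbf{Theorem III:} For every field $k$ there is a locally nilpotent $k$-algebra generating an atom of $\Sp$ which contains no atom of $\KK$.
\end{quote}
The reason is that a special radical tests a ring one prime at a time, whereas a supernilpotent radical also detects how primes vary in families. We make the families that occur at different scales incompatible with each other, by parametrizing them with pieces of a rigid continuum constructed by Cook \cite{Cook}.

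\medskip
\paragraph{\bf Notation and terminology.}
Rings are associative and need not have an identity. Ideals are two-sided, and ``image'' means homomorphic image. Prime rings are nonzero. A subring $K$ of $R$ is \emph{accessible} if there is a finite chain $K=K_0\subseteq\dots\subseteq K_n=R$ in which each term is an ideal of the next one. The set $\Spec R$ of prime ideals carries the topology with basic open sets $\{P\mid f\notin P\}$, for $f\in R$. A subset of a space is \emph{locally closed} if it is the intersection of an open and a closed set.

We identify a radical $\rho$ with its class of radical rings, and we write $\rho(R)$ for the largest ideal of $R$ belonging to $\rho$. Thus $R\in\beta$ if and only if $\Spec R=\emptyset$. Our reference for radical theory is \cite{GW}.

\section{Atoms and prime spectra}\label{sec:atoms}

\subsection{Accessible subrings and types}
We use the following standard facts, for which we refer to \cite[Chapters 1--3]{GW}.
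\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} An accessible subring of $R$ contains a power of the ideal that it generates in $R$ (Andrunakievich's lemma). Nonzero accessible subrings of prime, or semiprime, rings are again prime, or semiprime.
\item\label{F2} If $I$ is an ideal of $R$, then $P\mapsto P\cap I$ is a homeomorphism from the open set $\{P\in\Spec R\mid I\not\subseteq P\}$ onto $\Spec I$. By iteration, the same holds for accessible subrings.
\item\label{F3} If a nonzero accessible subring of $R$ lies in a radical $\rho$, then $\rho(R)\neq0$.
\item\label{F4} Let $\mathcal H$ be a class closed under ideals and images. The least radical containing $\mathcal H$ is closed under ideals. It consists of the rings all of whose nonzero images have a nonzero accessible subring in $\mathcal H$.
\item\label{F5} If $\rho$ is supernilpotent, the least special radical containing $\rho$ is
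\[
\widehat\rho=\{R\mid \rho(R/P)\neq0\text{ for all }P\in\Spec R\}.
\]
\end{enumerate}

\begin{definition}[types]
Two semiprime rings \emph{meet} if they have isomorphic nonzero accessible subrings. Two prime rings have the same \emph{type} if they meet. The type of $P\in\Spec R$ is the type of $R/P$, and $T(R)$ is the collection of types of the points of $\Spec R$.
\end{definition}

By \ref{F1}, any two nonzero accessible subrings of a prime ring contain a common nonzero ideal of that ring. Hence having the same type is an equivalence relation. The homeomorphisms in \ref{F2} preserve types.

\begin{definition}[sections]
A \emph{section} of $R$ is a nonzero ideal of a semiprime image of $R$.
\end{definition}

\begin{remark}\label{rem:sections}
The spectrum of a section $I/J$ is identified, together with its types, with the nonempty locally closed set
\[
\{P\in\Spec R\mid J\subseteq P,\ I\not\subseteq P\}.
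\]
Every nonempty locally closed subset of $\Spec R$ arises in this way. A section of $R$ is never in $\beta$, and it lies in every supernilpotent radical containing $R$.
\end{remark}

\subsection{The radicals generated by a ring}

\begin{notat}
We write $\sn A$ for the least supernilpotent radical containing $A$, and $[A]=\widehat{\sn A}$ for the least special radical containing $A$.
\end{notat}

\begin{lemma}\label{lem:sn}
A ring $R$ lies in $\sn A$ if and only if every nonzero semiprime image of $R$ meets a semiprime image of $A$.
\end{lemma}
\begin{proof}
Let $\mathcal H$ consist of the rings in $\beta$ and of the images of accessible subrings of $A$. By \ref{F4}, the least radical containing $\mathcal H$ is $\sn A$. A ring which is not semiprime has a nonzero nilpotent ideal, so only the semiprime images of $R$ have to be tested in \ref{F4}. It remains to see that the nonzero semiprime members of $\mathcal H$ are, up to isomorphism, the nonzero accessible subrings of the semiprime images of $A$.

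The latter clearly lie in $\mathcal H$. Conversely, let $K$ be accessible in $A$ and let $K/L$ be nonzero and semiprime. Then $L$ is an intersection of primes of $K$. By \ref{F2} we have $L=K\cap J$, where $J$ is an intersection of primes of $A$. So $K/L\cong(K+J)/J$ is accessible in the semiprime ring $A/J$.
\end{proof}

\begin{lemma}\label{lem:sp}
A ring $R$ lies in $[A]$ if and only if $T(R)\subseteq T(A)$.
\end{lemma}
\begin{proof}
By \ref{F5} we have to show that a prime ring $B$ satisfies $\sn A(B)\neq0$ exactly when its type is in $T(A)$. If $B$ meets some $A/P$, their common accessible subring lies in $\sn A$, and \ref{F3} applies.

Conversely, suppose $\sn A(B)\ne0$. By Lemma~\ref{lem:sn}, some nonzero accessible subring of $B$ is isomorphic to an accessible subring $K$ of an image $A/J$. As $K$ is prime, \ref{F2} gives a prime $P/J$ of $A/J$ whose intersection with $K$ is zero. Then $B$ meets $A/P$.
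\end{proof}

\begin{lemma}\label{lem:section}
Let $\rho$ be a supernilpotent radical with $\beta\neq\rho\subseteq[A]$. Then $\rho(A/P)\neq0$ for some $P\in\Spec A$. In particular $\rho$ contains a section of $A$.
\end{lemma}
\begin{proof}
Since $\rho\neq\beta$, there is a prime ring $B\in\rho$. By Lemma~\ref{lem:sp} it meets some $A/P$. Their common accessible subring lies in $\rho$, so $\rho(A/P)\neq0$ by \ref{F3}.
\end{proof}

\subsection{The criterion}
An atom of either lattice is generated by any of its members outside $\beta$. So Theorem I applies to all atoms.

\begin{proof}[Proof of Theorem I]
If $[A]$ is an atom of $\Sp$, then $[C]=[A]$ for every section $C$ of $A$, by Remark~\ref{rem:sections}. The converse follows from Lemma~\ref{lem:section}. In the same way, $\sn A$ is an atom of $\KK$ if and only if $A\in\sn C$ for every section $C$. Now (1) follows from Lemma~\ref{lem:sp} and Remark~\ref{rem:sections}, and (2) follows from Lemma~\ref{lem:sn}.

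For (3), note that the $*$-rings are the semiprime rings whose spectrum is a single point. A locally closed point of $\Spec A$ therefore gives a section which is a $*$-ring, and this section lies in $\sn A\subseteq[A]$. Conversely, a $*$-ring in $[A]$ meets some $A/P$ by Lemma~\ref{lem:sp}. By \ref{F2}, the spectrum of their common accessible subring is a single point, which is open in the closed subset $\Spec(A/P)$ of $\Spec A$.
\end{proof}

\begin{corollary}\label{cor:inject}
If $\rho$ is an atom of $\KK$, then $\widehat\rho$ is an atom of $\Sp$, and $\rho$ is the only atom of $\KK$ contained in $\widehat\rho$.
\end{corollary}
\begin{proof}
Write $\rho=\sn A$. By Lemma~\ref{lem:section}, a supernilpotent radical $\sigma$ with $\beta\neq\sigma\subseteq\widehat\rho$ contains a section $C$ of $A$. Hence $\sigma\supseteq\sn C=\rho$. Both claims follow.
\end{proof}

\section{The algebra of a partially ordered set}\label{sec:rings}

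The model for this section is the direct limit of the algebras of strictly upper triangular matrices along the embeddings $a\mapsto\operatorname{diag}(a,a)$. Limits of this kind are familiar from the theory of triangular operator algebras \cite{Pow}. We index the stages by an arbitrary partially ordered set. We also use the same set of matrix indices at every stage, so that a subquotient keeps no trace of the stages that have been removed.

\begin{setting}\label{setting}
We fix a field $k$, an infinite set $\Omega$, and a partially ordered set $\PP\subseteq\Omega$ with $|\Omega\setminus\PP|=|\Omega|$.
\end{setting}

\subsection{Words and matrix units}
Order the alphabet $\Omega\times\Z$ by declaring $(a,m)<(b,n)$ if $a=b$ and $m<n$. Let $W$ be the set of finite words in this alphabet. For $v,w\in W$ put $v<w$ if neither word is a prefix of the other and, at the first position where they differ, the letter of $v$ is smaller than that of $w$. This is a strict partial order with the following properties:
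\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $uv<uw$ if and only if $v<w$;
\item\label{W2} if neither of $u,u'$ is a prefix of the other, then $uv<u'v'$ if and only if $u<u'$.
\end{enumerate}

For $q<p$ in $\PP$, let $S(q,p)$ be the set of words
\[
(q_1,n_1)\cdots(q_j,n_j)\qquad\text{with } p>q_1>\dots>q_j=q \text{ in }\PP,\quad n_i\in\Z.
\]
Let $S(p,p)$ consist of the empty word, and let $S(q,p)=\emptyset$ if $q\not\leq p$. For $u\in S(p,r)$ and $s\in W$ we have
\begin{equation}\label{eq:prefix}
us\in S(q,r)\iff s\in S(q,p).
\end{equation}
In particular, no word in $S(p,r)$ is a proper prefix of another one.

\begin{definition}[the algebra $R(\PP)$]
Let $V$ be the $k$-vector space with basis the symbols $[r;w]$, for $r\in\PP$ and $w\in W$. Given $p\in\PP$ and $v<w$ in $W$, let $e(p;v,w)$ be the endomorphism of $V$ such that
\[
[r;uw]\longmapsto[r;uv]\qquad\text{for } r\geq p,\ u\in S(p,r),
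\]
and which kills all the other basis vectors. We call $e(p;v,w)$ a \emph{matrix unit of level $p$}, and we let $R(\PP)$ be the linear span of all matrix units.
\end{definition}

By \ref{W1}, a matrix unit sends a basis vector $[r;y]$ either to zero or to some $[r;x]$ with $x<y$.

\begin{lemma}\label{lem:table}
The matrix units form a basis of $R(\PP)$. Matrix units of incomparable levels have product zero. For $q\leq p$ we have
\begin{align*}
e(p;v,w)\,e(q;v',w')&=
\begin{cases}e(p;v,sw')&\text{if $w=sv'$ with $s\in S(q,p)$,}\\0&\text{otherwise;}\end{cases}\\
e(q;v',w')\,e(p;v,w)&=
\begin{cases}e(p;sv',w)&\text{if $v=sw'$ with $s\in S(q,p)$,}\\0&\text{otherwise.}\end{cases}
\end{align*}
Thus $R(\PP)$ is a $k$-algebra, and this algebra is locally nilpotent.
\end{lemma}
\begin{proof}
Take a nontrivial linear combination of matrix units, and let $p$ be minimal among the levels occurring in it. Only the terms of level $p$ act on the span of the vectors $[p;w]$, and they act as distinct elementary matrices. So the combination is nonzero.

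The product $e(p;v,w)e(q;v',w')$ is nonzero on a basis vector exactly when this vector is $[r;u'w']$ and $u'v'=uw$, with $u'\in S(q,r)$ and $u\in S(p,r)$. Then one of $u,u'$ is a prefix of the other, so $p$ and $q$ are comparable by \eqref{eq:prefix}. If $q\le p$, the condition says that $u'=us$ and $w=sv'$, with $s\in S(q,p)$. This gives the first formula, in which $v<sv'<sw'$. The second one is proved in the same way.

Finally we show, by induction on the number of levels involved, that finitely many matrix units generate a finite-dimensional nilpotent algebra $B$. Let $p$ be a maximal level among the generators. Those of the other levels generate a finite-dimensional nilpotent algebra $B'$. By the formulas, $B=B'+B''$, where $B''$ is an ideal of $B$ which is generated as an algebra by finitely many elements of level $p$. So $B''$ consists of strictly triangular matrices of bounded size, and the claim follows.
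\end{proof}

\begin{notat}
For $C\subseteq\PP$, let $R_C$ be the span of the matrix units with level in $C$. We call $C$ \emph{convex} if $p\leq q\leq r$ and $p,r\in C$ imply $q\in C$. The algebra $R(C)$ is always formed using the same set $\Omega$.
\end{notat}

\begin{lemma}[subquotients]\label{lem:convex}
Let $U\subseteq\PP$ be an upper set.
\begin{enumerate}
\item $R_U$ is an ideal of $R(\PP)$, with $R_U\cong R(U)$ and $R(\PP)/R_U\cong R(\PP\setminus U)$.
\item If two subsets $C,C'\subseteq\PP$ are order isomorphic, then $R(C)\cong R(C')$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $C$ is convex and $p,q\in C$, then $S(q,p)$ is the same whether it is computed in $C$ or in $\PP$. Upper and lower sets are convex, so (1) follows from Lemma~\ref{lem:table}.

For (2), the complements of $C$ and $C'$ in $\Omega$ have the same cardinality, by Setting~\ref{setting}. Hence an isomorphism $C\to C'$ extends to a permutation of $\Omega$. This induces an automorphism of the ordered monoid $W$, which carries the multiplication table of $R(C)$ to that of $R(C')$.
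\end{proof}

\subsection{Prime ideals}
The following spaces are standard in domain theory; see \cite{dB}.

\begin{definition}[ideals of an order]
An \emph{ideal} of $\PP$ is a nonempty lower set $D$ such that for all $p,q\in D$ there is $r\in D$ with $p<r$ and $q<r$. In particular, $D$ has no maximal element. The set $\Idl\PP$ of ideals carries the topology with basic open sets $U_p=\{D\mid p\in D\}$.
\end{definition}

The closure of a point $D\in\Idl\PP$ consists of the ideals contained in $D$.

\begin{lemma}\label{lem:prime}
Let $D$ be an ideal of $\PP$. Every nonzero ring ideal of $R(D)$ contains all the scalar multiples of some matrix unit, and $R(D)$ is a prime ring.
\end{lemma}
\begin{proof}
Let $0\ne f\in R(D)$. Choose a nonzero term $\lambda e(q;v,w)$ of $f$ whose level $q$ is minimal, and let $p\in D$ be strictly above all the levels occurring in $f$. Put $s=(q,0)\in S(q,p)$. We claim that
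\[
e\bigl(p;(q,-1),sv\bigr)\; f\; e\bigl(p;sw,(q,1)\bigr)=\lambda\, e\bigl(p;(q,-1),(q,1)\bigr).
\]
Indeed, a term $e(q';v',w')$ of $f$ contributes only if $sw=s'w'$ with $s'\in S(q',p)$. The word $s'$ is nonempty, so it begins with $(q,0)$, whence $q'\leq q$. Minimality gives $q'=q$, and then $s'=s$ and $w'=w$. The factor on the left now forces $v'=v$. This proves the claim, and rescaling one of the outer factors gives the first assertion.

Two nonzero ideals of $R(D)$ therefore contain matrix units $e(p;v,w)$ and $e(p;v',w')$, which we can choose of the same level. Take $r>p$ in $D$ and put $s_i=(p,i)$. Then
\[
e(p;v,w)\,e(r;s_0w,s_1v')\,e(p;v',w')=e(r;s_0v,s_1w')\neq0,
\]
so the product of the two ideals is nonzero.
\end{proof}

A prime ideal $P$ of a $k$-algebra $R$ is a subspace, since $a\in P$ implies $(\lambda a)R=a(\lambda R)\subseteq P$. We use this without further mention.

\begin{lemma}\label{lem:three}
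If a prime ideal $P$ of $R=R(\PP)$ contains a matrix unit of level $p$, then it contains every matrix unit of level $q\geq p$.
\end{lemma}
\begin{proof}
Let $e(p;v_0,w_0)\in P$ and $a=e(q;v,w)$. As $P$ is prime, it is enough to show that $aRaRa\subseteq P$. Consider a nonzero product $abab'a$, where $b$ and $b'$ are matrix units. By Lemma~\ref{lem:table} it is a matrix unit $e(r;x,y)$. Following the vector $[r;y]$ through the five factors, we find $u_1,u_2,u_3\in S(q,r)$ such that
\[
x=u_1v<u_1w<u_2v<u_2w<u_3v<u_3w=y.
\]
Since $v<w$, property \ref{W1} gives $u_1\neq u_2$ and $u_2\neq u_3$. Distinct words in $S(q,r)$ are not prefixes of each other, so $u_1<u_2<u_3$ by \ref{W2}.

Choose $s\in S(p,q)$. Then $u_2s\in S(p,r)$, and \ref{W2} gives $x<u_2sv_0$ and $u_2sw_0<y$. Hence
\[
e(r;x,y)=e(r;x,u_2sv_0)\;e(p;v_0,w_0)\;e(r;u_2sw_0,y)\in P.\qedhere
\]
\end{proof}

\begin{theorem}[the spectrum of $R(\PP)$]\label{thm:spec}
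The map $D\mapsto P_D=R_{\PP\setminus D}$ is a homeomorphism from $\Idl\PP$ onto $\Spec R(\PP)$, and $R(\PP)/P_D\cong R(D)$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:convex} and~\ref{lem:prime}, each $P_D$ is a prime ideal with quotient $R(D)$. The map is clearly injective.

Let $P$ be a prime ideal, and let $D$ be the set of those $p\in\PP$ such that $P$ contains no matrix unit of level $p$. By Lemma~\ref{lem:three}, $D$ is a lower set and $R_{\PP\setminus D}\subseteq P$. In particular $D\ne\emptyset$.

Let $p,q\in D$, and let $a,b$ be matrix units of these levels. There is a matrix unit $c$ with $acb\notin P$. Then $acb$ is a matrix unit whose level $r$ lies in $D$ and satisfies $r\geq p,q$. If moreover $a=b$, then the argument of Lemma~\ref{lem:three} produces two distinct words in $S(p,r)$, so that $r>p$. Therefore $D$ is an ideal of $\PP$. The ideal $P/P_D$ of $R(D)$ contains no matrix unit, so it is zero by Lemma~\ref{lem:prime}. This proves surjectivity.

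Finally, $\{D\mid f\notin P_D\}$ is the union of the sets $U_p$, where $p$ runs through the levels occurring in $f$. So the two topologies agree.
\end{proof}

\section{Atoms without \texorpdfstring{$*$}{*}-rings}\label{sec:exotic}

\begin{notat}
Order $\Q^n$ by declaring $p<q$ if $p_i<q_i$ for all $i$. We take $\Omega=\Q^n\sqcup\N$ and put $A_n=R(\Q^n)$. By Lemmas~\ref{lem:table} and~\ref{lem:prime}, this is a locally nilpotent prime algebra of countable dimension.
\end{notat}

\begin{lemma}\label{lem:Qn}
The ideals of $\Q^n$ are the products $D_1\times\dots\times D_n$ of ideals of $\Q$. Each of them is order isomorphic to $\Q^n$, and none of them is a locally closed point of $\Idl\Q^n$.
\end{lemma}
\begin{proof}
Such products are clearly ideals. Conversely, the projections $D_i$ of an ideal $D$ are ideals of $\Q$. Given $q\in\prod D_i$, choose for each $i$ an element of $D$ whose $i$-th coordinate is $q_i$. A strict upper bound of these elements in $D$ lies above $q$, so $q\in D$. Each $D_i$ is a countable dense linear order without endpoints, and so it is isomorphic to $\Q$ by Cantor's theorem.

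Let $D\in U_p$ and choose $r\in D$ with $r>p$. Then $\{q\mid q<r\}$ is an ideal which lies in $U_p$ and is properly contained in $D$. So $D$ is not isolated in its closure.
\end{proof}

\begin{lemma}\label{lem:allornothing}
If $\rho$ is a supernilpotent radical and $\rho(A_n)\neq0$, then $A_n\in\rho$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:prime}, the ideal $\rho(A_n)$ contains a matrix unit, say of level $p$. Since $\rho\supseteq\beta$, this ideal is an intersection of primes (possibly of the empty family). By Lemma~\ref{lem:three} it contains the ideal $R_U$, where $U=\{q\mid q>p\}$. Hence $R_U\in\rho$. But $U$ is order isomorphic to $\Q^n$, so $R_U\cong A_n$ by Lemma~\ref{lem:convex}.
\end{proof}

\begin{proof}[Proof of Theorem II]
Part (1) follows from Theorem~\ref{thm:spec} and Lemmas~\ref{lem:convex} and~\ref{lem:Qn}.

Let $\rho$ be supernilpotent, with $\beta\neq\rho\subseteq[A_n]$. By Lemma~\ref{lem:section} and part (1) we have $\rho(A_n)\neq0$, so $A_n\in\rho$ by Lemma~\ref{lem:allornothing}. Thus $\sn{A_n}$ is an atom of $\KK$ and $[A_n]$ is an atom of $\Sp$. They contain no $*$-ring, by Lemma~\ref{lem:Qn} and Theorem I(3). This proves (2).

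Suppose that $A_n$ and $A_m$ generate the same atom in one of the two lattices. Then $[A_n]=[A_m]$, so $A_n$ meets $A_m$ by Lemma~\ref{lem:sp} and part (1). By \ref{F2}, a nonempty open subset of $\Idl\Q^n$ is homeomorphic to a subspace of $\Idl\Q^m$. The homeomorphism preserves and reflects inclusion of ideals, since inclusion is determined by the closures of points. By Lemma~\ref{lem:Qn}, every nonempty open subset of $\Idl\Q^n$ contains a copy of the Boolean lattice $\{0,1\}^n$, while $\Idl\Q^m$ is a product of $m$ chains. The Boolean lattice has order dimension $n$, so $n\leq m$. By symmetry $n=m$, and (3) follows.

Finally, let $k$ be infinite. By \ref{F1} and Lemma~\ref{lem:prime}, every nonzero accessible subring of $A_n$ has cardinality $|k|$. Hence fields of different infinite cardinalities give different types, and so different atoms.
\end{proof}

\begin{remark}
A nonempty union of ideals of $\Q$ is an ideal of $\Q$. So $A_1$ is isomorphic to each of its nonzero semiprime images, just as a $*$-ring is. Nevertheless its prime ideals form a dense chain with the cardinality of the continuum.
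\end{remark}

\section{A special atom containing no supernilpotent atom}\label{sec:cook}

By a \emph{continuum} we mean a compact connected metric space with more than one point. Every nonempty open subset of a continuum contains a continuum \cite[Chapter V]{Nad}. We use the following result.

\begin{theorem}[Cook \cite{Cook}; see also {\cite[Appendix A]{PT}}]\label{thm:cook}
There is a continuum $M$ such that every continuous map from a subcontinuum of $M$ to $M$ is either constant or the inclusion.
\end{theorem}

\begin{setting}
We embed $M$ in the Hilbert space $E=\ell^2$, and we fix pairwise disjoint subcontinua $M_1,M_2,\dots$ of $M$. For $j\geq1$ we put $M_j^0=\{0\}\subseteq E$ and $M_j^1=M_j$.
\end{setting}

\subsection{The order and its ideals}
Let $a$ be a finite sequence of zeros and ones, and let $b$ be a longer, possibly infinite, such sequence. We denote by $c(a,b)$ the length of their longest common prefix. We write $a\trianglelefteq b$ if $a$ is a prefix of $b$, or if $a$ has the digit $0$ at the first position where they differ. The next definition combines this lexicographic order with the usual presentation of a complete metric space by formal balls, as recalled in \cite{dB}.

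\begin{definition}\label{def:P}
Let $\PP$ be the set of pairs $p=(a,y)$ such that, for some $n\geq1$,
\[
a\in\{0,1\}^n,\qquad a_n=1,\qquad y\in E^n,\qquad
\operatorname{dist}\bigl(y_j,M_j^{a_j}\bigr)<2^{-n}\ \text{ for } j\leq n.
\]
We call $n=\ell(p)$ the \emph{length} of $p$. For $p=(a,y)$ and $p'=(a',y')$ we put $p<p'$ if
\[
\ell(p)<\ell(p'),\qquad a\trianglelefteq a',\qquad
\|y_j-y'_j\|<2^{-\ell(p)}-2^{-\ell(p')}\ \text{ for } j\leq c(a,a').
\]
\end{definition}

If $a\trianglelefteq a'\trianglelefteq a''$, then $a\trianglelefteq a''$, and the common prefix of $a$ and $a''$ is also a prefix of $a'$. So $<$ is transitive, by the triangle inequality.

\begin{notat}
Let $X$ be the set of pairs $x=(\alpha,m)$, where $\alpha=(\alpha_j)_{j\geq1}$ is a sequence of zeros and ones with infinitely many ones, and $m\in\prod_jM_j^{\alpha_j}$. Whenever $\alpha_n=1$, the truncation $x|n$ to the first $n$ positions is an element of $\PP$. These truncations form an increasing chain, which generates the ideal
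\begin{equation}\label{eq:Dx}
D_x=\bigl\{p=(a,y)\in\PP\ \big|\ a\trianglelefteq\alpha,\ \ \|y_j-m_j\|<2^{-\ell(p)}\text{ for }j\leq c(a,\alpha)\bigr\}.
\end{equation}
\end{notat}

\begin{lemma}\label{lem:points}
The map $x\mapsto D_x$ is a bijection from $X$ onto $\Idl\PP$.
\end{lemma}
\begin{proof}
Let $D$ be an ideal. It has no maximal element, so its elements have unbounded length. For each $n$, take the lexicographically largest word of length $n$ that occurs as a prefix of $a$ for some $(a,y)\in D$. Let $D^n$ be the set of elements of $D$ that have length greater than $n$ and begin with this word. Then $D^n$ is a nonempty upper subset of $D$, and so it is cofinal in $D$.

Any two of the sets $D^n$ intersect. Hence the chosen words are the prefixes of a single infinite sequence $\alpha$, and $a\trianglelefteq\alpha$ for all $(a,y)\in D$. An element of $D^n$ has a digit $1$ after position $n$, and therefore so does $\alpha$. Thus $\alpha$ has infinitely many ones.

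Fix $j$. By Definition~\ref{def:P}, the vectors $y_j$, for $p=(a,y)\in D^j$, form a Cauchy net. Its limit $m_j$ lies in the closed set $M_j^{\alpha_j}$, and
\begin{equation}\label{eq:limit}
\|y_j-m_j\|\leq2^{-\ell(p)}\qquad\text{for }p=(a,y)\in D^j.
\end{equation}
Put $x=(\alpha,m)$. Every $p\in D$ lies below some $p'\in D^{\ell(p)}$, and \eqref{eq:limit} for $p'$ shows that $p\in D_x$. Conversely, if $p\in D_x$, then \eqref{eq:limit} shows that $p<p'$ for every sufficiently long $p'\in D^{\ell(p)}$, so $p\in D$. Hence $D=D_x$. Applied to an ideal of the form $D_x$, this procedure returns $x$.
\end{proof}

From now on we identify $X$ with $\Idl\PP$. We choose $\Omega$ as in Setting~\ref{setting} and put $A=R(\PP)$, so that $X=\Spec A$ by Theorem~\ref{thm:spec}.

\begin{lemma}\label{lem:tails}
If $x=(\alpha,m)$ and $x'=(\alpha',m')$ agree in all positions $j>n$, then they have the same type.
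\end{lemma}
\begin{proof}
Consider the upper subsets $D_x^n\subseteq D_x$ and $D_{x'}^n\subseteq D_{x'}$ from the previous proof. Given $(a,y)\in D_x^n$, replace $a_j$ by $\alpha'_j$ and $y_j$ by $y_j-m_j+m'_j$, for all $j\leq n$. By Definition~\ref{def:P} and \eqref{eq:Dx}, this is an order isomorphism $D_x^n\to D_{x'}^n$. By Lemma~\ref{lem:convex}, the prime rings $R(D_x)$ and $R(D_{x'})$ have isomorphic nonzero ideals.
\end{proof}

\subsection{Cylinders}

\begin{definition}[cylinders]
A \emph{cylinder of depth $n\geq 0$} is the set $Y$ of all points of $X$ that agree with a given point in the first $n$ positions, both in $\alpha$ and in $m$. We write $Y=Y^0\sqcup Y^1$ according to the value of $\alpha_{n+1}$, and we let
\[
\pi\colon Y^1\longrightarrow M_{n+1},\qquad(\alpha,m)\longmapsto m_{n+1}.
\]
\end{definition}

The cylinders of depth $n+1$ contained in $Y$ are $Y^0$ and the fibres of $\pi$.

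\begin{lemma}\label{lem:cyl}
Let $Y$ be a cylinder of depth $n$.
\begin{enumerate}
\item $Y^0$ is contained in the closure of each point of $Y^1$.
\item The map $\pi$ is continuous, and it has a continuous section through each point of $Y^1$.
\item The sets $Y$, $Y^0$ and $Y^1$ are locally closed in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $x'\in Y^0$ and $x\in Y^1$, then all sufficiently long truncations of $x'$ lie in $D_x$, by \eqref{eq:Dx}. So $D_{x'}\subseteq D_x$.

(2) Let $x=(\alpha,m)\in Y^1$, and let $l>n$ with $\alpha_l=1$. By \eqref{eq:Dx}, every $x'\in Y\cap U_{x|l}$ lies in $Y^1$ and satisfies $\|\pi(x')-\pi(x)\|<2^{-l}$. Thus $Y^1$ is open in $Y$, and $\pi$ is continuous. A section through $x$ is obtained by varying $m_{n+1}$ and keeping all other data fixed. It is continuous because the inequalities in \eqref{eq:Dx} are strict.

(3) We have just seen that $Y^1$ is open in $Y$. So $Y^0$ is closed in $Y$, while the fibres of $\pi$ are closed in $Y^1$. The claim follows by induction on the depth.
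\end{proof}

\begin{lemma}\label{lem:contains}
Every nonempty locally closed subset $Z\subseteq X$ contains a cylinder.
\end{lemma}
\begin{proof}
Let $x=(\alpha,m)\in Z$, and choose $p$ with $x\in U_p$ and $U_p\cap\overline{\{x\}}\subseteq Z$. Take $n\geq\ell(p)$ with $\alpha_{n+1}=1$, and let $Y$ be the cylinder of depth $n$ through $x$. Membership in $U_p$ depends only on the first $\ell(p)$ positions, so $Y\subseteq U_p$. By Lemma~\ref{lem:cyl}(1) we conclude that $Y^0\subseteq Z$.
\end{proof}

\begin{lemma}\label{lem:noembed}
If $Y$ is a cylinder, then no nonempty open subset of $Y^1$ is homeomorphic to a subspace of $Y^0$.
\end{lemma}
\begin{proof}
Let $n$ be the depth of $Y$. By Lemma~\ref{lem:cyl}(2), a nonempty open subset of $Y^1$ contains a copy of a nonempty open subset of $M_{n+1}$, and hence a copy of a subcontinuum $N\subseteq M_{n+1}$. Suppose that there is an embedding $\iota\colon N\to Y^0$. We show that, for every $l\geq n+1$, its image lies in a cylinder of depth $l$. This forces $N$ to be a single point, which is absurd.

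For $l=n+1$ the cylinder is $Y^0$. Assume that $\iota(N)\subseteq C$, where $C$ is a cylinder of depth $l$. The points of $N$ are closed, so by Lemma~\ref{lem:cyl}(1) the set $\iota(N)$ cannot intersect both $C^0$ and $C^1$. If it lies in $C^0$ we are done. Otherwise we obtain a continuous map $\pi\iota\colon N\to M_{l+1}$. As $N$ and $M_{l+1}$ are disjoint, this map is constant by Theorem~\ref{thm:cook}. So $\iota(N)$ lies in a fibre of $\pi$, which is a cylinder of depth $l+1$.
\end{proof}

\subsection{The atom}

\begin{proof}[Proof of Theorem III]
The algebra $A$ is locally nilpotent by Lemma~\ref{lem:table}, and it is not in $\beta$ since $X\neq\emptyset$. Given $x\in X$, any cylinder of depth $n$ contains a point that agrees with $x$ in all positions $j>n$. By Lemmas~\ref{lem:tails} and~\ref{lem:contains}, every type in $T(A)$ therefore occurs in every nonempty locally closed subset of $\Spec A$. So $[A]$ is an atom of $\Sp$, by Theorem I(1).

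Now let $\rho$ be a supernilpotent radical with $\beta\neq\rho\subseteq[A]$. By Lemma~\ref{lem:section} it contains a section $B$ of $A$, and by Lemma~\ref{lem:contains} there is a cylinder $Y\subseteq\Spec B$. By Lemma~\ref{lem:cyl}(3) and Remark~\ref{rem:sections}, there are sections $B_0$ and $B_1$ of $B$ with
\[
\Spec B_0=Y^0\qquad\text{and}\qquad\Spec B_1=Y^1.
\]
Both of them lie in $\rho$. If $B_1$ were in $\sn{B_0}$, it would meet a semiprime image of $B_0$, by Lemma~\ref{lem:sn}. By \ref{F2}, a nonempty open subset of $Y^1$ would then be homeomorphic to a subspace of $Y^0$, contradicting Lemma~\ref{lem:noembed}. Hence
\[
\beta\subsetneq\sn{B_0}\subsetneq\rho,
\]
and $\rho$ is not an atom of $\KK$.
\end{proof}

\begin{remark}
All the atoms constructed in this paper are contained in the Levitzki radical. We do not know whether an atom without $*$-rings can contain a ring which is not nil.
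\end{remark}

\end{document}
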